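\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\large \bf Scaling Violation and Sharp Bounds on the K\"ahler Potentials
of $N=2$ Supersymmetric Gauge Theories}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the scaling violation
$S=\sum_i a_i\partial F/\partial a_i-2F=8\pi i b_1u$ of $N=2$ gauge theories
with massless matter bounds the K\"ahler potential
$K={\rm Im}\sum_i\bar a_ia_i^D$ on the whole Coulomb branch. We find
$K\ge|S|\log(|S|/S_0)$ for $|S|\ge S_0$ and $K\ge(|S|^2-S_0^2)/2S_0$ for
$|S|\le S_0$, so that the one-loop logarithm is an exact lower bound. The
derivation needs no curve and applies to any gauge group and matter content,
provided $K$ is continuous and grows at infinity. Using the known curves we
verify this condition and obtain an explicit constant for the classical
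groups with massless flavors and for the pure theory with every simple group.
The constant is optimal, except possibly for $SU(N_c)$ with odd $N_f$. For
$N_f<N_c$ flavors we also find the exact minimum of $K$, which depends only on
$b_1$ and $\Lambda$.
\end{abstract}

\newpage

Since the work of Seiberg and Witten \cite{SW} the prepotential $F$ has been
determined for many $N=2$ gauge theories. Only a few properties of these
solutions are known to hold for all gauge groups and at all values of the
coupling. The most familiar one is the relation
\begin{equation}
S\equiv\sum_{i=1}^r a_i\frac{\partial F}{\partial a_i}-2F=8\pi i\,b_1u
\label{EY}
\end{equation}
for theories with massless matter, in which $r$ is the rank, $b_1$ the
one-loop coefficient of the $\beta$-function and
$u=\frac12\langle{\rm Tr}\,\phi^2\rangle$. It was found by Matone for $SU(2)$
\cite{M} and extended to higher rank in \cite{STY,EY}. Eguchi and Yang
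\cite{EY} derived it for $SU(N_c)$ and $SO(N_c)$ with vector matter and
conjectured it in general. It has since been obtained from the superconformal
Ward identities \cite{HW}, and generalized to massive matter \cite{DKP},
exceptional groups \cite{IY}, higher Casimirs \cite{GMMM} and the
$\Omega$-background \cite{FFMP}.

All these results concern holomorphic quantities. The periods $a_i$ and
$a_i^D=\partial F/\partial a_i$ have a second duality invariant bilinear, the
K\"ahler potential
\begin{equation}
K={\rm Im}\sum_{i=1}^r\bar a_i\,a_i^D .
\end{equation}
It gives the kinetic term of the scalars, and also the vacuum energy to first
order in a soft scalar mass \cite{LR,DDN}. In this article we strengthen
(\ref{EY}) by showing that the scaling violation controls $K$ as well:
\begin{equation}
K\ \ge\
\begin{cases}
\ |S|\log\big(|S|/S_0\big), & |S|\ge S_0,\\[1mm]
\ \big(|S|^2-S_0^2\big)/2S_0, & |S|\le S_0 .
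\end{cases}
\label{main}
\end{equation}
Here $S_0$ is the largest value of $|S|$ in the strong coupling region
$K\le0$. For pure Yang--Mills theory with any simple group, and for the
theories of \cite{EY} other than $SU(N_c)$ with odd $N_f$, we prove that $S_0$
is the value of $|S|$ at a vacuum where the curve degenerates completely. At
that vacuum (\ref{main}) is an equality.

The closest earlier result is due to Matone \cite{MK}, who obtained
inequalities between $K$ and $u$ in the pure $SU(2)$ theory from hyperbolic
geometry. For pure $SU(N_c)$, D'Hoker, Dumitrescu and Nardoni \cite{DDN}
showed that $K<0$ at every stationary point, wrote the derivatives of $K$ as
two dimensional integrals, and studied the region $K\le0$ numerically for
$N_c=3$. We know of no previous bound relating $K$ and $u$ in higher rank.

It is useful to start from rank one. There (\ref{EY}) gives
$d(a^D/a)=dS/a^2$, while $K=|a|^2\,{\rm Im}(a^D/a)$. Hence $|dS|/|K|$ is the
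pull-back of the Poincar\'e metric of a half plane by the function $a^D/a$.
This is the observation of \cite{MK}. For $r>1$ there is no such function.
One has to control $K$ along the $(r-1)$-dimensional level sets of $S$, and
these meet the singular locus.

We now turn to general $r$. The Coulomb branch is ${\mathbb C}^r$, and its
singular locus lies in the zero set of a polynomial $D\not\equiv0$. Away from
this set the $a_i$ are local coordinates, and $g={\rm Im}\,\tau$ is positive
definite, where $\tau_{ij}=\partial a_i^D/\partial a_j$. With no masses the
monodromy is linear, so $K$ is single valued. We make two assumptions.

\medskip

(i) Eq.(\ref{EY}) holds with $b_1\neq0$, and $u$ is one of the coordinates of
${\mathbb C}^r$. We shall only use that $S$ is holomorphic and $dS\neq0$, so
product groups are included.

(ii) $K$ extends continuously to ${\mathbb C}^r$ and tends to $+\infty$ at
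infinity.

\medskip

\noindent
Both are proved below for the theories whose curves we consider. For other
theories they are hypotheses.

Derivatives with respect to $a_j$ give
\begin{equation}
\partial S=\tau a-a^D,\qquad
\partial K=\frac1{2i}\,(\tau\bar a-\bar a^D),\qquad
\partial\bar\partial K=g .
\end{equation}
Let $|\cdot|$ be the norm defined by $g^{-1}$ on covectors, and put
$v=\partial S$. Then $2|\partial K|=|v-2iga|$. Since
${\rm Im}(\bar a\cdot v)=\bar a\,g\,a-K$, we have
$|v-2iga|^2=|v|^2+4\bar a\,g\,a-4\,{\rm Im}(\bar a\cdot v)=|v|^2+4K$. Thus
\begin{equation}
|\partial K|^2=K+\frac14\,|\partial S|^2 .
\label{eik}
\end{equation}
This identity is elementary, and the combination $|\partial K|^2-K$ is
familiar from anomaly mediation (see \cite{OS}). The content of (\ref{EY}) is
that $S$ is a globally defined function, so that (\ref{eik}) can be used in a
maximum principle.

Let $X$ be the image of the region $K\le0$ in the $S$-plane. It is compact by
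(ii). For a hyperbolic domain $\Omega$ in this plane let $\rho_\Omega|dS|$ be
its Poincar\'e metric, normalized by
$\partial_S\partial_{\bar S}\log\rho_\Omega=\rho_\Omega^2/4$. We claim that at
every vacuum with $S\in\Omega$
\begin{align}
K&\ge\ \ \,1/\rho_\Omega(S) &&\text{if }\ \Omega\cap X=\emptyset,
\label{out}\\
K&\ge-1/\rho_\Omega(S) &&\text{if }\ \Omega\supset X .
\label{in}
\end{align}
The proof adapts Ahlfors' proof of the Schwarz lemma \cite{Ah}. Write
$\rho=\rho_\Omega(S)$. At a point with $D\ne0$ and $K\neq0$, the complex
Hessian of $\log|K\rho|$ evaluated on a unit vector $\xi$ is
\begin{equation}
{\cal L}(\xi)=\frac1K-\frac{|\xi K|^2}{K^2}+\frac{\rho^2}4\,|\xi S|^2 .
\end{equation}
Adding a multiple of $\log|D|$ does not change it. By the Cauchy--Schwarz
inequality and (\ref{eik}),
\begin{equation}
{\cal L}(\xi_K)\ \le\
\frac{|\partial S|^2}4\Big(\rho^2-\frac1{K^2}\Big)\ \le\ {\cal L}(\xi_S),
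\label{levi}
\end{equation}
where $\xi_K$ and $\xi_S$ are unit vectors with $|\xi_KK|=|\partial K|$ and
$|\xi_SS|=|\partial S|$.

Consider (\ref{out}). The density $\rho_\Omega$ is the limit of the densities
of an exhaustion. We may therefore take $\Omega$ bounded, with smooth boundary
and with closure disjoint from $X$. Then $\rho$ has a positive lower bound and
diverges at $\partial\Omega$. By (ii), $K$ has a positive lower bound over
$\bar\Omega$, and the set $Y=\{S\in\Omega,\ K\rho\le1\}$ is compact. Rescale
$D$ so that $|D|\le1$ on $Y$.

Suppose that $K\rho<1$ somewhere, and hence at some point with $D\neq0$. For
small $\epsilon>0$ the function $\log(K\rho)-\epsilon\log|D|$ is negative at
that point. It is non-negative where $K\rho=1$ and infinite where $D=0$. Its
minimum on $Y$ is therefore an interior point with $D\neq0$ and $K\rho<1$.
There ${\cal L}\ge0$, whereas (\ref{levi}) gives ${\cal L}(\xi_K)<0$. This
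contradiction proves (\ref{out}).

For (\ref{in}) take instead the compact set $Y=\{K\le0,\ -K\rho\ge1\}$, again
with $|D|\le1$ on $Y$. If $-K\rho>1$ somewhere, then for small $\epsilon$ the
function $\log(-K\rho)+\epsilon\log|D|$ has an interior maximum with $D\ne0$
and $|K|\rho>1$. There ${\cal L}\le0$, whereas (\ref{levi}) gives
${\cal L}(\xi_S)>0$. Note that neither argument requires any knowledge of the
type of the singularities.

The set $X$ has more than one point. Otherwise (\ref{out}), applied to larger
and larger punctured discs, would make $K$ infinite. Hence $S_0>0$. We now
apply (\ref{out}) to the domain $|S|>S_0$, for which
$1/\rho=|S|\log(|S|/S_0)$. We apply (\ref{in}) to the disc of radius $R>S_0$,
for which $1/\rho=(R^2-|S|^2)/2R$, and let $R\to S_0$. This proves
(\ref{main}).

The coefficient of the logarithm in (\ref{main}) cannot be increased. Take
$a=\sigma a_0$ with $a_0$ real and generic, and let $\sigma\to\infty$. In an
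asymptotically free theory the one-loop prepotential is
$\sigma^2(ic\log\sigma+c')$ with $c>0$. It gives $S\approx ic\sigma^2$ and
$K=|S|\log(|S|/S_1)+o(|S|)$ with a constant $S_1$. We also learn that
$S_0\ge S_1$, so a one-loop computation bounds the size of the strong coupling
region from below.

The right-hand side of (\ref{main}) is at least $|S|-S_0$. Since
$K+{\rm Im}\,S=2\sum{\rm Re}\,a_i\,{\rm Im}\,a_i^D-2\,{\rm Im}\,F$, we obtain
a bound on the prepotential itself,
\begin{equation}
{\rm Im}\,F-\sum_{i=1}^r{\rm Re}\,a_i\ {\rm Im}\frac{\partial F}{\partial a_i}
\ \le\ \frac{S_0}2 ,
\label{hesse}
\end{equation}
valid in every vacuum and every duality frame.

\bigskip

Our next task is to compute $S_0$. For this we give a second derivation of
(\ref{main}) which starts from the curve. Suppose that the curve $\Sigma$ is
defined by a monic polynomial in $x$ whose coefficients are Laurent
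polynomials in $\zeta$, and that $\lambda=x\,d\zeta/2\pi i\zeta$. We require
that the roots behave, locally uniformly in the moduli, as
\begin{equation}
x_j=\alpha_j\zeta+O(|\zeta|^{-\epsilon})\quad(\zeta\to\infty),\qquad
x_j=\alpha'_j\zeta^{-1}+O(|\zeta|^{\epsilon})\quad(\zeta\to0).
\label{asym}
\end{equation}
The $\alpha_j,\alpha_j'$ are independent of the moduli and may vanish, and
$\sum|\alpha_j|^2=\sum|\alpha_j'|^2\equiv A>0$. In particular $\lambda$ has no
residues. As usual, $(a,a^D)$ are the periods of $\lambda$ on $2r$ cycles, and
$\lambda$ has no periods on the cycles orthogonal to these. Then
\begin{equation}
K=\frac{i\kappa}2\,\langle\lambda,\bar\lambda\rangle,\qquad
\delta S=\sum_i(a_i\,\delta a_i^D-a_i^D\,\delta a_i)
=\kappa\,\langle\lambda,\delta\lambda\rangle ,
\end{equation}
where $\langle\ ,\ \rangle$ is the intersection pairing of $H^1(\Sigma)$ and
$\kappa>0$ depends on the normalization of the cycles. Put
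$\zeta=e^{t+i\theta}$ and define
\begin{equation}
U=\frac1{2\pi}\int_0^{2\pi}\sum_jx_j^2\,d\theta,\qquad
M(t)=\frac1{2\pi}\int_0^{2\pi}\sum_j|x_j|^2\,d\theta .
\end{equation}
$U$ is the constant term of a Laurent polynomial. The sum of the roots with a
given $\alpha_j$ is single valued near $\zeta=\infty$, and similarly near $0$.
The cross terms of (\ref{asym}) therefore drop out of $M$, and
$M=Ae^{2|t|}+O(e^{-2\epsilon|t|})$.

We evaluate both pairings by the Riemann bilinear relation, as in
\cite{EY,DKP}. Near each pole write $\lambda=df$. The form $\delta\lambda$,
taken at fixed $\zeta$, is holomorphic for generic moduli, so
$\langle\lambda,\delta\lambda\rangle=2\pi i\sum{\rm res}(f\,\delta\lambda)$.
Let $c_j$ be the coefficient of $\zeta^{-1}$ in $x_j$ at infinity. Then
$U=2\sum\alpha_jc_j$, and the points over $\zeta=\infty$ contribute
$-\sum\alpha_j\delta c_j/2\pi i=i\,\delta U/4\pi$. The points over $\zeta=0$
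contribute the same amount.

For $K$ we integrate $\frac i2\lambda\wedge\bar\lambda$ over $|t|<T$, which
gives $\frac1{2\pi}\int_{-T}^TM\,dt$, and add $\frac i2\oint f\,d\bar f$ around
each omitted disc. If $f=\sum f_nz^n$ on the disc $|z|<\varrho$, this term is
$\pi\sum n|f_n|^2\varrho^{2n}$. The discs together give $-Ae^{2T}/2\pi+o(1)$.
Fixing the additive constant in $F$ as in (\ref{EY}), we find
\begin{equation}
S=\frac{i\kappa}{2\pi}\,U,\qquad
K=\frac\kappa{2\pi}\Big[\int_{-\infty}^\infty\big(M(t)-Ae^{2|t|}\big)\,dt-A\Big].
\label{SK}
\end{equation}
The first equation is (\ref{EY}). The second is continuous in the moduli and
extends $K$ to the singular locus.

To compare $M$ with $U$, collect the numbers $x_j(e^{2\pi ik/3}\zeta)/\sqrt3$,
$k=0,1,2$, into a vector $\varphi(\zeta)$. The Laurent polynomial
$\sum x_j^2$ contains only powers between $-2$ and $2$. Hence
$\varphi\cdot\varphi=U$ for all $\zeta$, and the angular mean of $|\varphi|^2$
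is $M$. Let $s_1\ge s_2$ be the singular values of the real matrix with
columns ${\rm Re}\,\varphi$ and ${\rm Im}\,\varphi$. They satisfy
$s_1^2+s_2^2=|\varphi|^2$ and $s_1^2-s_2^2=|U|$.

The sum $s_1+s_2$ is the trace norm of this matrix, and it is unchanged when
$\varphi$ is multiplied by a phase. It is therefore a complex norm of
$\varphi$, the classical Lie norm. The logarithm of a norm of a holomorphic
vector is subharmonic. Thus
\begin{equation}
\ell=2\log(s_1+s_2)=\log\Big(|\varphi|^2+\sqrt{|\varphi|^4-|U|^2}\Big)
\end{equation}
is subharmonic for $\zeta\neq0,\infty$. It is single valued because it does
not depend on the order of the roots, and the branch points are removable.

The angular mean $\bar\ell(t)$ is then convex. By (\ref{asym}) it approaches
$2|t|+\log2A$ at both ends, and a convex function lies above its asymptotes.
Also $\ell\ge\log|U|$. Now $|\varphi|^2=\frac12(e^\ell+|U|^2e^{-\ell})$ is a
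convex function of $\ell$, increasing for $\ell\ge\log|U|$. Jensen's
inequality gives
\begin{equation}
M(t)\ \ge\
\begin{cases}
Ae^{2|t|}+|U|^2e^{-2|t|}/4A, & 2Ae^{2|t|}\ge|U|,\\
|U|, & 2Ae^{2|t|}\le|U| .
\end{cases}
\label{Mb}
\end{equation}
On inserting (\ref{Mb}), the bracket in (\ref{SK}) becomes $|U|^2/4A-A$ for
$|U|\le2A$ and $|U|\log(|U|/2A)$ for $|U|\ge2A$. This is exactly (\ref{main}),
with $S_0$ replaced by
\begin{equation}
S_*=\kappa A/\pi .
\end{equation}
In particular $S_0\le S_*$.

Assumption (ii) also follows. The integrand in (\ref{SK}) is non-negative by
(\ref{Mb}), so a bound on $K$ bounds $\int_{-1}^1M\,dt$. Since $\sum|x_j|^2$
is subharmonic, this bounds the roots on $|\zeta|=1$, and hence the
coefficients of the curve.

Equality in the bound with $S_*$ requires equality in (\ref{Mb}) for all $t$.
The function $M''$ is the angular mean of $4\sum|\zeta\,dx_j/d\zeta|^2$, which
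is locally integrable. So $M'$ is continuous, and $M$ is not constant on any
interval. The first fact excludes $|U|<2A$, where (\ref{Mb}) has a corner at
$t=0$. The second excludes $|U|>2A$. Equality is thus possible only for
$|S|=S_*$. It does hold if
\begin{equation}
x_j=\alpha_j\zeta+e^{i\gamma}\bar\alpha_j\zeta^{-1}
\label{conic}
\end{equation}
for all $j$ with a common phase $\gamma$, since then $|U|=2A$, $M=2A\cosh2t$
and $K=0$. Whenever the family contains such a curve we have $S_0=S_*$.

It remains to check (\ref{asym}) and (\ref{conic}) for the known curves.

\bigskip

{\it Classical groups with massless matter in the vector representation}
\cite{HO,H,AS}

\bigskip

These curves have the common form
\begin{equation}
y^2=C(x)^2-\Lambda^\beta x^m,\qquad
\lambda_C=\frac{x\,dx}{2\pi i\,y}\Big(\frac{mC}{2x}-C'\Big),
\label{hyp}
\end{equation}
with $C=x^N-ux^{N-2}-\cdots$ and $\beta=2N-m>0$.

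\medskip

(a) For $SU(N_c)$, $N=N_c$ and $m=N_f$. If $N_f\ge N_c$, the term
$\frac14\Lambda^\beta x^{N-\beta}$ is added to $C$.

(b) For $SO(N_c)$, $C$ is even. Here $(N,m)=(N_c,2N_f+4)$ for even $N_c$ and
$(N_c-1,2N_f+2)$ for odd $N_c$.

(c) For $Sp(2n)$ with $N_f\ge1$, $C$ is even and divisible by $x^2$, and
$(N,m)=(2n+2,2N_f)$.

\medskip

Set $\zeta^\beta=(C+y)/(C-y)$. This defines a $\beta$-fold cover $\Sigma$,
\begin{equation}
4\,C(x)^2=\Lambda^\beta x^m\,(\zeta^\beta+2+\zeta^{-\beta}),
\label{cover}
\end{equation}
on which $\lambda_C=-\frac\beta2\lambda$. The pairing of the curve (\ref{hyp})
thus corresponds to $\kappa=\beta/4$. A different normalization of the cycles
would rescale $K$, $S$ and $S_*$ alike.

As $\zeta\to\infty$, $m$ roots tend to zero like a power of $\zeta$. The other
$\beta$ roots satisfy
\begin{equation}
x\,(C/x^N)^{2/\beta}=\omega\alpha\,\zeta\,(1+\zeta^{-\beta})^{2/\beta},
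\qquad \omega^\beta=1,\quad\alpha=4^{-1/\beta}\Lambda .
\end{equation}
For $\beta\ge2$ neither side has a constant term. For $\beta=1$ both have the
constant term $\Lambda/2$, because of the shift in (a). Together with the
symmetry $\zeta\to1/\zeta$ this proves (\ref{asym}), with $A=\beta|\alpha|^2$.

The leading coefficients of (\ref{cover}) give $U=4u$. (For $\beta=2$ in (b)
and (c), $u$ can mix with $\Lambda^2$, and we fix its additive constant by this
equation.) Hence $S=i\beta u/2\pi$, which agrees with \cite{EY}, where
$\beta=16\pi^2b_1$. The bound reads
\begin{equation}
K\ge\frac\beta{2\pi}\times
\begin{cases}|u|\log(|u|/u_*), & |u|\ge u_*,\\
(|u|^2-u_*^2)/2u_*, & |u|\le u_*,\end{cases}
\qquad u_*=\frac\beta2\,4^{-2/\beta}|\Lambda|^2 .
\label{sqcd}
\end{equation}

If $m$ is even, the family contains the curve
\begin{equation}
C=x^{m/2}\Lambda^{\beta/2}\,T_{\beta/2}(x/2\alpha),
\end{equation}
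where $T_k$ is the Chebyshev polynomial (see \cite{DS} for $m=0$). Its roots in
(\ref{cover}) are $0$ and $\alpha(\omega\zeta+1/\omega\zeta)$, which are of the
form (\ref{conic}). Therefore $S_0=S_*$ in (b) and (c), and in (a) for even
$N_f$. For pure $SU(2)$, for example, $u_*=|\Lambda|^2$ is the position of the
monopole point.

\bigskip

{\it Pure Yang--Mills theory with an arbitrary simple group} \cite{MW}

\bigskip

Here the curve is the spectral curve of the periodic Toda system of the dual
affine algebra, and the periods are those of a Prym subvariety. Realize the
Chevalley generators $e_i$, $f_i=e_i^\dagger$ ($i=0,\dots,r$) of this algebra
by finite matrices \cite{Kac}. They obey $[e_i,f_j]=\delta_{ij}h_i$ and
$\sum k_ih_i=0$ with all $k_i>0$. For $p,q$ in the span of the $h_i$, write
$[q,e_i]=q_ie_i$. In the principal gradation the Lax operator is
\begin{equation}
L(\zeta)=p+\Lambda\sum_{i=0}^r\sqrt{k_i}\;e^{q_i/2}\,(\zeta e_i+\zeta^{-1}f_i),
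\end{equation}
and $\Sigma$ is $\det(x-L(\zeta))=0$. Passing to this gradation replaces the
usual curve by a finite cover, which only changes $\kappa$. The quantity $U$ is
the Toda Hamiltonian and is proportional to $u$.

The matrix $E_0=\sum\sqrt{k_i}\,e_i$ is normal, since
$[E_0,E_0^\dagger]=\sum k_ih_i=0$. The coefficient of $\zeta$ in $L$ is
$E=\Lambda e^{q/2}E_0e^{-q/2}$. It is therefore diagonalizable, with
eigenvalues $\alpha_j$ that do not depend on $p$ or $q$. We can write
$p=[E,Z]$ with $Z$ a combination of the $f_i$. Conjugation by $e^{Z/\zeta}$
then brings $L$ to the form $\zeta E+O(\zeta^{-1})$, so that
$x_j=\alpha_j\zeta+O(\zeta^{-1})$. The same argument applies at $\zeta=0$ with
$E_0^\dagger$ in place of $E_0$. This proves (\ref{asym}), with
$A=|\Lambda|^2\,{\rm Tr}\,E_0E_0^\dagger$.

At the equilibrium $p=q=0$ we have $L=\Lambda(\zeta E_0+\zeta^{-1}E_0^\dagger)$.
The two terms commute, and the eigenvalues are of the form (\ref{conic}). This
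is a vacuum with $r$ massless monopoles, one of those which confine after
breaking to $N=1$ \cite{DS,Hol}. We conclude that for every simple group,
including the non-simply-laced and exceptional ones, (\ref{main}) holds with
$S_0$ equal to the value of $|S|$ in the confining vacua. In particular $|u|$
nowhere exceeds its confining value in the region $K\le0$.

\bigskip

{\it The minimum of $K$ in theories with matter}

\bigskip

At $u=0$ the bound (\ref{sqcd}) gives $K>-S_*/2$. For the curves (\ref{hyp})
with $0<m<\beta$ we can find the exact minimum. This range consists of
$0<N_f<N_c$ for $SU(N_c)$ and the corresponding ranges for the other groups.
We show that $K$ has a unique global minimum at $C=x^N$, with
\begin{equation}
K_{\min}=-\frac{S_*}2\sum_{k=0}^\infty\binom{2/\beta}{k}^{2}\frac1{1-k\beta} .
\label{min}
\end{equation}
This is an analogue, with matter, of a conjecture made for the pure theory in
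\cite{DDN}. The value follows from (\ref{SK}): at $C=x^N$ the nonzero roots
have $|x|^2=|\alpha\zeta|^2|1+\zeta^{-\beta}|^{4/\beta}$, so
$M=Ae^{2|t|}\sum_k\binom{2/\beta}k^2e^{-2k\beta|t|}$.

To prove minimality, set $\Lambda=1$, $b=\beta/2$ and $R(x)=C/x^{m/2}$. By
(\ref{cover}), $b^2t^2=V(R)$ with $V(s)=({\rm Re\ arccosh}\,s)^2$. The sign of
$R$ is immaterial since $V$ is even. The measure $M''dt$ is $2/\pi$ times the
area swept out by the roots in the $x$-plane. We integrate $\int_{-T}^TM\,dt$
by parts twice. Up to terms independent of $C$ and terms which vanish as
$T\to\infty$, $K$ becomes a positive multiple of $\int V(R)\,d^2x$ over the
region $V(R)<b^2T^2$.

This region may be replaced by the disc $|x|<|\alpha|e^T$. Indeed the two
differ by an exponentially small hole at $x=0$, and by a set of bounded area
along the boundary circle. On the latter set $V=b^2T^2+O(Te^{-2T})$, and its
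signed area is exponentially small because the area of the region is
proportional to $M'(T)$. Hence, with $c>0$,
\begin{equation}
K(C)-K(x^N)=c\int_0^\infty \varrho\,d\varrho\int_0^{2\pi}d\vartheta\,
\Big[V\big(R(\varrho e^{i\vartheta})\big)-V\big(\varrho^be^{ib\vartheta}\big)\Big].
\label{diff}
\end{equation}
We shall see that the inner integral is non-negative for each $\varrho$.

We first decompose $V$ into functions of one real variable. Write
$s=\cosh(\eta+i\psi)$ with $\eta\ge0$, so that $V=\eta^2$. Put
$P={\rm Re}(e^{-i\chi}s)$ and $\sinh(\eta+i\psi)=\sigma e^{i\chi_0}$. A direct
computation gives
\begin{equation}
P^2-|\cosh(\nu+i\chi)|^2=\sinh^2\eta-\sinh^2\nu-\sigma^2\sin^2(\chi-\chi_0),
\qquad \partial_\eta P=\sigma\cos(\chi-\chi_0).
\label{conf}
\end{equation}
Extend ${\rm arccosh}$ by zero to arguments below $1$. Then for $\nu\ge0$
\begin{equation}
\int_0^\pi{\rm arccosh}\frac{|P|}{|\cosh(\nu+i\chi)|}\,d\chi
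=\pi\max(\eta-\nu,0).
\end{equation}
Both sides vanish for $\eta\le\nu$. For $\eta>\nu$ the $\eta$-derivative of the
left side is $\int dw\,(\sinh^2\eta-\sinh^2\nu-w^2)^{-1/2}=\pi$, by
(\ref{conf}) with $w=\sigma\sin(\chi-\chi_0)$.

Integration over $\nu$ now gives $V=\frac2\pi\int_0^\pi v_\chi(|P|)\,d\chi$,
where $v_\chi(P)=\int_0^\infty{\rm arccosh}\big(P/|\cosh(\nu+i\chi)|\big)d\nu$.
This function vanishes for $P\le|\cos\chi|$. For larger $P$ the substitution
$\sinh\nu=(P^2-\cos^2\chi)^{1/2}\sin w$ yields
\begin{equation}
P\,v_\chi'(P)=\int_0^{\pi/2}
\Big(\sin^2w+\frac{1-\cos^2\chi\sin^2w}{P^2}\Big)^{-1/2}dw ,
\end{equation}
which increases with $P$. So $v_\chi$ is an increasing convex function of
$\log P$. It follows that $V$ is a positive superposition of the functions
$\log^+|{\rm Re}(\mu s)|$, $\mu\in{\mathbb C}$, where $\log^+=\max(\log,0)$.

For each of these functions we use an argument of de Bruijn, Springer and
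Arestov \cite{Ar}. The exponents of $R$ lie between $-m/2>-b$ and $b$. Hence
$Q=e^{ib\vartheta}\,{\rm Re}\big(\mu R(\varrho e^{i\vartheta})\big)$ is a
polynomial of degree $\beta$ in $e^{i\vartheta}$, and its extreme coefficients
$Q_0,Q_\beta$ depend only on the term $x^b$ of $R$. Now $\log^+|Q|$ is the mean
of $\log|Q+e^{i\psi}|$ over $\psi$. By Jensen's formula the mean of
$\log|Q+e^{i\psi}|$ over $\vartheta$ is at least
$\log\max(|Q_\beta|,|Q_0+e^{i\psi}|)$. Equality holds when the middle
coefficients vanish, as they do for $R=x^b$. The inner integral in
(\ref{diff}) is thus non-negative.

If $C\neq x^N$ it is positive for small $\varrho$. Near $s=0$ we have
$V\approx({\rm Im}\,s)^2$, so the mean of the second term is
$\approx\varrho^{2b}/2$. The mean of the first term is of larger order unless
$R$ has a nonzero limit in $[-1,1]$ at $x=0$. In that case
$V\ge(1+\delta)({\rm Im}\,s)^2$ near the limit for some $\delta>0$, and the
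mean of $({\rm Im}\,R)^2$ is at least $\varrho^{2b}/2$. This completes the
proof of (\ref{min}).

\bigskip

Several questions remain. For $SU(N_c)$ with odd $N_f$ we have shown only that
$S_0\le S_*$. For matter representations without a curve of the type
(\ref{asym}), the bound (\ref{main}) rests on assumptions (i) and (ii), and we
have not computed $S_0$. We expect that $S_0$ is always attained at a vacuum
which survives the breaking to $N=1$, but we have no general proof.

We have also left out hypermultiplet masses. With masses $\lambda$ has residues
and $K$ is no longer single valued, so that any extension of (\ref{main}) must
involve the periods of the third kind. Finally, one may ask whether the higher
Casimirs, which are derivatives of $F$ with respect to the higher Whitham times
\cite{GMMM}, obey sharp bounds of the same kind.

\end{document}
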